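\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\crit}{{2^\star}}
\newcommand{\Weyl}{\operatorname{Weyl}_g}
\newcommand{\dive}{\operatorname{div}}
\numberwithin{equation}{section}

\title{One-bubble nodal blow-up without pointwise estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Premoselli and Robert found the relation between the blow-up rate, the blow-up point and the limiting profile for solutions of
$$\Delta_g u_\ve+h_\ve u_\ve=|u_\ve|^{p_\ve-2}u_\ve$$
on a closed manifold that concentrate as a single, possibly sign-changing, bubble. We give a short proof of their result in every dimension $n\ge3$. The pointwise blow-up analysis is replaced by two integral inequalities, each obtained by absorbing a potential that is small in $L^{n/2}$. Conformal normal coordinates are replaced by an explicit vector field.
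\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge3$, with scalar curvature $S_g$. We write $\Delta_g=-\dive_g\nabla$, $\crit=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. This note concerns solutions $u_\ve\in C^2(M)$, of arbitrary sign, of
\begin{equation}\label{eq}
\Delta_g u_\ve+h_\ve u_\ve=|u_\ve|^{p_\ve-2}u_\ve\quad\text{in }M,
\end{equation}
where, as $\ve\to0$,
\begin{equation}\label{hyp}
h_\ve\to h\text{ in }C^1(M),\quad \Delta_g+h\text{ is coercive},\quad 2<p_\ve\le\crit,\quad p_\ve\to\crit .
\end{equation}
Bounded families of solutions in $H^1(M)$ can lose compactness by forming bubbles (Struwe \cite{Struwe}). These are concentrating copies of elements of
$$\Sigma=\big\{V\in D^{1,2}(\R^n)\setminus\{0\}:\ \Delta_\xi V=|V|^{\crit-2}V\big\},$$
where $\Delta_\xi=-\sum_i\partial_i^2$ and $D^{1,2}(\R^n)$ is the completion of $C_c^\infty(\R^n)$ for $\|\nabla\cdot\|_2$. We consider the case of one bubble:
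\begin{equation}\label{one}
u_\ve=cB_\ve+o(1)\quad\text{in }H^1(M)\quad\text{for some }c>0 .
\end{equation}
Here $B=(B_\ve)$ is a family of bubbles with centers $x_\ve\to x_0$, radii $\mu_\ve\to0$ and profile $V\in\Sigma$, in the sense of Definition \ref{def:bubble}. For $n\ge5$ set, summing over repeated indices,
\begin{equation}\label{defWB}
\Weyl\otimes B=\frac{4n}{3(n-2)^2}\,
\frac{\Weyl(x_0)_{i\alpha j\beta}\int_{\R^n}x^\alpha x^\beta\,\partial^2_{ij}V\,\big(\frac{n-2}{2}V+x^l\partial_lV\big)\,dx}{\int_{\R^n}|V|^{\crit}dx}.
\end{equation}
The two theorems below are the main results of Premoselli--Robert \cite{PR}.

\begin{theo}\label{th1}
Suppose that $n\ge5$ and that \eqref{eq}, \eqref{hyp} and \eqref{one} hold. Then $c=1$, $\mu_\ve^{\crit-p_\ve}\to1$, the quotient $(\crit-p_\ve)/\mu_\ve^2$ converges to some $\Lambda\in[0,\infty)$, and
\begin{equation}\label{cond5}
h(x_0)-c_nS_g(x_0)=\frac{(n-2)^2}{4n}\,\frac{\int_{\R^n}|V|^{\crit}dx}{\int_{\R^n}V^2dx}\,\big(\Lambda-\Weyl\otimes B\big).
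\end{equation}
\end{theo}

In low dimensions the answer involves $A=\int_{\R^n}|V|^{\crit-2}V\,dx$. We denote by $\omega_{n-1}$ the area of the unit sphere of $\R^n$, and by $m_h$ the mass of $\Delta_g+h$ when $n=3$ (see Section \ref{sec:green}).

\begin{theo}\label{th2}
Suppose that $n\in\{3,4\}$ and that \eqref{eq}, \eqref{hyp} and \eqref{one} hold. Then $c=1$, $\mu_\ve^{\crit-p_\ve}\to1$, and the relevant one of the following limits exists, is nonnegative, and has the stated value:
\begin{align}
\lim_{\ve\to0}\frac{4-p_\ve}{\mu_\ve^2\ln\frac1{\mu_\ve}}&=\frac{A^2}{\omega_3\int_{\R^4}V^4dx}\Big(h(x_0)-\frac16S_g(x_0)\Big)&&\text{if }n=4,\label{cond4}\\
\lim_{\ve\to0}\frac{6-p_\ve}{\mu_\ve}&=-\frac{6A^2}{\int_{\R^3}V^6dx}\,m_h(x_0)&&\text{if }n=3.\label{cond3}
\end{align}
\end{theo}

The profile $V$ is an arbitrary element of $\Sigma$. It may be degenerate, and $A$ may vanish.

\subsection{Earlier proofs and the present one}

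For positive solutions, conditions of this kind go back to Li--Zhu \cite{LZ} and Druet \cite{Druet}. We know of two proofs of Theorems \ref{th1} and \ref{th2}. Both insert into a Pohozaev identity the sharp pointwise bound
$$|u_\ve|\le C\mu_\ve^{\frac{n-2}2}\big(\mu_\ve+d_g(x_\ve,\cdot)\big)^{2-n}.$$
In \cite{PR} this bound comes from the $C^0$-theory of Druet--Hebey--Robert \cite{DHR} (see also Premoselli \cite{Pre}). It takes a second blow-up argument, barriers, Green's representation and a removable singularity argument. The bound is then refined to asymptotics for $u_\ve$ and $\nabla u_\ve$, which are used in the conformal normal coordinates of Lee--Parker \cite{LP}. Robert \cite{Rob} treats operators of any even order. He views the nonlinearity as a Hardy-type potential and derives the bound from pointwise estimates on the Green's functions of the resulting linear operators.

\smallskip
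Our proof uses no pointwise estimate on $u_\ve$. Written for a suitable vector field on all of $M$, the Pohozaev identity expresses $\crit-p_\ve$ through a quadratic form in $u_\ve$. This form is continuous for the norm $\|v\|_2+\|d_g(x_\ve,\cdot)\nabla v\|_2$, so it is enough to know $u_\ve$ in that norm. Now \eqref{one} says directly that the potential $|u_\ve|^{p_\ve-2}$ is small in $L^{n/2}$ outside the core of the bubble. Absorbing it in the $L^q$ elliptic estimate controls $u_\ve$, and absorbing it in Caccioppoli's inequality controls the gradient. For $n\ge5$ no other estimate is needed. For $n=3,4$ we add a comparison, in the same norm, with the Green's function. In all cases $c=1$ comes out at the end, so the preliminary Pohozaev argument of \cite{PR} is not needed either.

\smallskip
The tools have a long history. Absorbing a potential that is small in $L^{n/2}$ is the method of Brezis--Kato \cite{BK}. It was used for exponents below $\crit$ by Jannelli--Solimini \cite{JS} and, for sign-changing blow-up, by Devillanova--Solimini \cite{DS} and V\'etois \cite{Vet}. The case $q=2$ of Proposition \ref{prop1} is a quantitative form of the $L^2$-concentration property (see \cite[Section 5]{FHR} and the references there). Lemma \ref{lem:poho} is the usual Riemannian Pohozaev identity. Druet--Hebey \cite{DH} apply it to a radial vector field corrected by a Ricci term. Our field \eqref{defX} is a variant of theirs with a non-radial correction, chosen so that only the Weyl tensor survives for an arbitrary profile. Formula \eqref{WB2} and the boundary computation that produces the mass also appear in \cite{PR}; we prove both, and no result of \cite{PR} or \cite{Rob} is used.

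\smallskip
Section \ref{sec2} collects the geometric material, Section \ref{sec3} contains the integral estimates, and the theorems are proved in Section \ref{sec4}. Sections \ref{sec:green} and \ref{sec:low} are not needed for Theorem \ref{th1}.

\section{Riemannian preliminaries}\label{sec2}

\subsection{Families of bubbles}

Fix a smooth function $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and has small support. The next definition is that of \cite{PR}; it does not depend on $\chi$.

\begin{defi}\label{def:bubble}
Let $x_\ve\to x_0$ in $M$, $0<\mu_\ve\to0$ and $V\in\Sigma$. We call $(B_\ve)$ a family of bubbles with centers $x_\ve$, radii $\mu_\ve$ and profile $V$ if
$$B_\ve=\chi\big(d_g(x_\ve,\cdot)\big)\,\mu_\ve^{-\frac{n-2}2}\,V\Big(\frac{\vp_\ve-\vp_\ve(x_\ve)}{\mu_\ve}\Big)+o(1)\quad\text{in }H^1(M),$$
where the $\vp_\ve$ are charts on a fixed neighborhood of $x_0$, normal at $x_\ve$, that converge smoothly to a chart $\vp_0$.
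\end{defi}

We identify $T_{x_\ve}M$ isometrically with $\R^n$ through $d\vp_\ve$. The components of $\Weyl(x_0)$ in \eqref{defWB} are taken in the limiting frame.

From now on \eqref{eq}, \eqref{hyp} and \eqref{one} are in force, $\ve$ is small, and we drop the index from $u_\ve$, $p_\ve$ and $\mu_\ve$. We set
$$L=\Delta_g+h,\qquad r=d_g(x_\ve,\cdot),\qquad \Omega_R=\{r>R\mu\},\qquad \|v\|_\star=\|v\|_2+\|r\nabla v\|_2 .$$
Integrals and norms on $M$ refer to $dv_g$, and constants $C$ are independent of $\ve$ and $R$. The symbol $o_R(1)$ stands for a quantity $e_{\ve,R}$ with
$$\lim_{R\to\infty}\limsup_{\ve\to0}|e_{\ve,R}|=0.$$
Such a quantity is $o(1)$ if it does not depend on $R$.

Let $U_\ve(x)=\mu^{\frac{n-2}2}u(\exp_{x_\ve}(\mu x))$. The norms $\|\nabla\cdot\|_2$ and $\|\cdot\|_{\crit}$ are invariant under this scaling, and $\mu^{-1}\big(\vp_\ve(\exp_{x_\ve}(\mu x))-\vp_\ve(x_\ve)\big)\to x$ in $C^1_{loc}$. Hence \eqref{one} and Sobolev's inequality give
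\begin{equation}\label{H}
\|u\|_{H^1}\le C,\qquad U_\ve\to cV\ \text{ in }H^1_{loc}(\R^n),\qquad \|u\|_{L^{\crit}(\Omega_R)}=o_R(1).
\end{equation}
This is all that we use of \eqref{one}. Since $U_\ve\to cV$ in $L^{\crit}_{loc}$ and $p\le\crit$, Vitali's theorem yields
\begin{equation}\label{vitali}
|U_\ve|^p\to|cV|^{\crit},\qquad |U_\ve|^{p-2}U_\ve\to c^{\crit-1}|V|^{\crit-2}V\qquad\text{in }L^1_{loc}(\R^n).
\end{equation}
Put $\kappa_\ve=\mu^{\frac{n-2}2(\crit-p)}\le1$ and $g_\ve=(\exp_{x_\ve}^*g)(\mu\,\cdot)$. Then \eqref{eq} reads
$$\Delta_{g_\ve}U_\ve+\mu^2h_\ve(\exp_{x_\ve}(\mu\,\cdot))\,U_\ve=\kappa_\ve|U_\ve|^{p-2}U_\ve .$$
The left-hand side tends to $c|V|^{\crit-2}V\not\equiv0$ in the sense of distributions, so
\begin{equation}\label{kappa}
\kappa_\ve\to c^{2-\crit}.
\end{equation}

\subsection{The Weyl term}

The Kelvin transform $|x|^{2-n}V(x/|x|^2)$ again belongs to $\Sigma$ \cite{DKM}, and the elements of $\Sigma$ are of class $C^2$ \cite{Tru}. Therefore
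\begin{equation}\label{decay}
|\nabla^jV(x)|\le C(1+|x|)^{2-n-j}\quad\text{for }j=0,1,2,
\end{equation}
and the integrals in Theorems \ref{th1} and \ref{th2} converge.

Let $n\ge5$, and set $H_{ij}=\Weyl(x_0)_{i\alpha j\beta}x^\alpha x^\beta$, $E=H_{ij}\partial_iV\partial_jV$ and $Z=\frac{n-2}2V+x^l\partial_lV$. The matrix $H$ is symmetric and homogeneous of degree $2$, whence $H_{ij}\partial_iZ\,\partial_jV=\frac12\partial_i(Ex^i)-E$. Also $\partial_iH_{ij}=0$, because the Weyl tensor is trace-free. Thus
$$Z\,H_{ij}\partial^2_{ij}V=E+\partial_i\big(ZH_{ij}\partial_jV-\tfrac12Ex^i\big).$$
By \eqref{decay} the flux of the last vector field through $\{|x|=R\}$ is $O(R^{4-n})$. Integrating, we get
\begin{equation}\label{WB2}
\frac13\int_{\R^n}E\,dx=\frac{(n-2)^2}{4n}\Big(\int_{\R^n}|V|^{\crit}dx\Big)\Weyl\otimes B .
\end{equation}

\subsection{A Pohozaev identity}

We use geodesic normal coordinates $x$ at $x_\ve$, so that $|x|=r$. Let $\mathrm{Rm}$, $W$ and $P=\frac1{n-2}\big(\mathrm{Ric}_g-\frac{S_g}{2(n-1)}g\big)$ be the Riemann, Weyl and Schouten tensors at $x_\ve$. The sign convention is that of \cite{PR}: on the unit sphere, $\mathrm{Rm}_{ijkl}=g_{ik}g_{jl}-g_{il}g_{jk}$. Define on $M$ the smooth vector field
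\begin{equation}\label{defX}
X=\chi(r)\Big(x+\frac13|x|^2Px-\frac23\langle Px,x\rangle x\Big).
\end{equation}
With $\mathcal L_X$ the Lie derivative, set
$$\psi=\frac1n\dive_gX,\qquad T=\psi g-\frac12\mathcal L_Xg,\qquad k=h\psi+\frac12Xh-\frac{n-2}4\Delta_g\psi .$$

\begin{lemma}\label{lem:X}
Uniformly in $\ve$,
$$\psi=1+O(r^2),\quad T_{ij}=\tfrac13W_{i\alpha j\beta}x^\alpha x^\beta+O(r^3),\quad k=(h-c_nS_g)(x_\ve)+O(r).$$
\end{lemma}

\begin{proof}
Recall that $g_{ij}=\delta_{ij}-\frac13\mathrm{Rm}_{i\alpha j\beta}x^\alpha x^\beta+O(r^3)$ and that
$$\mathrm{Rm}_{i\alpha j\beta}x^\alpha x^\beta=W_{i\alpha j\beta}x^\alpha x^\beta+N_{ij},$$
where $N_{ij}=|x|^2P_{ij}+\langle Px,x\rangle\delta_{ij}-x_i(Px)_j-x_j(Px)_i$. The cubic part $Y$ of $X$ satisfies $\frac12(\partial_iY_j+\partial_jY_i)=\frac13N_{ij}-\langle Px,x\rangle\delta_{ij}$. Hence
\begin{align*}
\tfrac12(\mathcal L_Xg)_{ij}&=g_{ij}+\tfrac12x^l\partial_lg_{ij}+\tfrac12(\partial_iY_j+\partial_jY_i)+O(r^3)\\
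&=\big(1-\langle Px,x\rangle\big)g_{ij}-\tfrac13W_{i\alpha j\beta}x^\alpha x^\beta+O(r^3).
\end{align*}
Taking the trace gives $\psi=1-\langle Px,x\rangle+O(r^3)$, and the expansion of $T$ follows. Finally $\Delta_g\psi(x_\ve)=2\operatorname{tr}P=\frac1{n-1}S_g(x_\ve)$, which gives the expansion of $k$.
\end{proof}

\begin{lemma}\label{lem:poho}
Let $Dv=Xv+\frac{n-2}2\psi v$. Wherever $v$ is of class $C^2$,
\begin{equation}\label{poho}
T(\nabla v,\nabla v)+kv^2=-Lv\,Dv-\dive_gJ(v),
\end{equation}
where $J(v)=Dv\,\nabla v-\frac12|\nabla v|^2X-\frac12v^2\big(hX+\frac{n-2}2\nabla\psi\big)$.
\end{lemma}

\begin{proof}
The Leibniz rule gives
\begin{align*}
\dive_g\big(Dv\,\nabla v-\tfrac12|\nabla v|^2X\big)&=-\Delta_gv\,Dv-T(\nabla v,\nabla v)+\tfrac{n-2}2v\langle\nabla\psi,\nabla v\rangle,\\
\dive_g\big(\tfrac12v^2(hX+\tfrac{n-2}2\nabla\psi)\big)&=hv\,Dv+kv^2+\tfrac{n-2}2v\langle\nabla\psi,\nabla v\rangle .
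\end{align*}
Subtract the second line from the first.
\end{proof}

The quadratic form mentioned in the introduction is
$$Q(v)=\int_M\big(T(\nabla v,\nabla v)+kv^2\big).$$
Since $|T|\le Cr^2$, $|k|\le C$ and $|X|\le Cr$, we have
\begin{equation}\label{cont}
|Q(v_1)-Q(v_2)|\le C\|v_1-v_2\|_\star\|v_1+v_2\|_\star,\qquad \|Dv\|_2\le C\|v\|_\star .
\end{equation}

\subsection{The Green's function in dimensions 3 and 4}\label{sec:green}

We recall classical facts on the Green's function $G$ of the fixed operator $L$ (see \cite[Chapter 4]{Aubin} and \cite[Appendix A]{DHR}). Write $G_y=G(y,\cdot)$ and $d=d_g(y,\cdot)$. The function $G$ is symmetric and continuous off the diagonal, $G_y$ is a $C^2$ solution of $LG_y=0$ in $M\setminus\{y\}$, and $L^{-1}f=\int_MG_y\,f(y)\,dv_g(y)$. Uniformly in $y$,
\begin{equation}\label{G1}
G_y=\frac{1+O(d)}{(n-2)\omega_{n-1}d^{\,n-2}},\qquad|\nabla G_y|\le Cd^{1-n}.
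\end{equation}
If $n=3$, there is a continuous function $m_h$ on $M$, the \emph{mass} \cite{LZ}, such that as $d\to0$
\begin{equation}\label{G2}
G_y=\frac1{4\pi d}+m_h(y)+o(1),\qquad\nabla G_y=-\frac{\nabla d}{4\pi d^2}+o\Big(\frac1d\Big).
\end{equation}
Indeed, $\beta_y=G_y-\frac{\chi(d)}{4\pi d}$ satisfies $L\beta_y=O(1/d)$, with a right-hand side that is jointly continuous off the diagonal. Green's representation and \eqref{G1} then show that $\beta$ is continuous on $M\times M$ and that $\nabla\beta_y=O(1+|\ln d|)$.

\section{A priori integral estimates}\label{sec3}

\subsection{Statement of the results}

The first estimate holds for every $n\ge3$.

\begin{prop}\label{prop1}
For each $q\in(\frac n{n-2},\crit]$,
\begin{equation}\label{Lq}
\|u\|_q\le C\mu^{\frac nq-\frac{n-2}2},\qquad\|u\|_{L^q(\Omega_R)}=o_R(1)\,\mu^{\frac nq-\frac{n-2}2}.
\end{equation}
Moreover, there is $R_0$ such that, for $R\ge R_0$ and $\ve$ small,
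\begin{equation}\label{grad}
\|r\nabla u\|_{L^2(\Omega_{2R})}+\|ru\|_{L^{\crit}(\Omega_{2R})}\le C\|u\|_{L^2(\Omega_R)} .
\end{equation}
\end{prop}

The value $q=2$ is allowed exactly when $n\ge5$. For $n=3,4$ we compare $u$ with $\Gamma=\Gamma_{x_\ve}$, where
$$\begin{aligned}
\Gamma_y&=G_y, &\qquad \ell&=1&&\text{if }n=3,\\
\Gamma_y&=\frac{\chi(d_g(y,\cdot))}{2\omega_3\,(\mu^2+d_g(y,\cdot)^2)}, &\ell&=\Big(\ln\frac1\mu\Big)^{1/2}&&\text{if }n=4.
\end{aligned}$$

\begin{prop}\label{prop2}
If $n\in\{3,4\}$, then $\|\Gamma\|_\star\le C\ell$ and $\big\|\mu^{-\frac{n-2}2}u-cA\Gamma\big\|_\star=o(\ell)$.
\end{prop}

\subsection{Proof of Proposition \ref{prop1}}

Write \eqref{eq} as $Lu=au$, with $a=|u|^{p-2}+h-h_\ve$. Since $\frac n2(p-2)\le\crit$, H\"older's inequality and \eqref{H} give
\begin{equation}\label{small}
\|a\|_{n/2}\le C,\qquad\|a\|_{L^{n/2}(\Omega_R)}=o_R(1).
\end{equation}

\smallskip\noindent\textbf{Step 1: proof of \eqref{Lq}.} Let $\frac1s=\frac1q+\frac2n$. Then $1<s<\frac n2$, because $\frac n{n-2}<q<\infty$. As $L$ is injective, the Calder\'on--Zygmund estimate \cite[Chapter 9]{GT} takes the form $\|v\|_{W^{2,s}}\le C\|Lv\|_s$. By Sobolev's and H\"older's inequalities,
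$$\|u\|_q\le C\|au\|_s\le C\|a\|_{n/2}\|u\|_{L^q(M\setminus\Omega_R)}+C\|a\|_{L^{n/2}(\Omega_R)}\|u\|_q .$$
By \eqref{small} we can fix $R$ so that the last term is at most $\frac12\|u\|_q$ for small $\ve$. Since $\|u\|_{L^q(M\setminus\Omega_R)}\le C(R\mu)^{\frac nq-\frac{n-2}2}\|u\|_{\crit}$, the first half of \eqref{Lq} follows.

Now pick $q_0\in(\frac n{n-2},q)$ and $\tau\in(0,1]$ with $\frac1q=\frac{1-\tau}{q_0}+\frac\tau{\crit}$. The first half for $q_0$ and \eqref{H} give
$$\|u\|_{L^q(\Omega_R)}\le\|u\|_{q_0}^{1-\tau}\|u\|_{L^{\crit}(\Omega_R)}^\tau=o_R(1)\,\mu^{\frac nq-\frac{n-2}2}.$$

\smallskip\noindent\textbf{Step 2: proof of \eqref{grad}.} Let $v\in C^2(M\setminus\{x_\ve\})$, $\delta>0$ and $w=(r-\delta)_+$. Integration by parts gives
$$\int_M|\nabla(wv)|^2=\int_M\big(|\nabla w|^2-hw^2\big)v^2+\int_M(wv)(wLv).$$
The functions $w$ and $\nabla w$ are bounded and vanish on $\{r<\delta\}$. The inequalities of H\"older, Sobolev and Young therefore yield
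\begin{equation}\label{cacc}
\|w\nabla v\|_2+\|wv\|_{\crit}\le C\|v\|_{L^2(\{r>\delta\})}+C\|wLv\|_{\frac{2n}{n+2}},
\end{equation}
with $C$ independent of $\delta$. By monotone convergence, \eqref{cacc} also holds for $\delta=0$.

Take $v=u$ and $\delta=R\mu$. Then $\|wLu\|_{\frac{2n}{n+2}}\le\|a\|_{L^{n/2}(\Omega_R)}\|wu\|_{\crit}$. By \eqref{small}, this term is absorbed by the left-hand side of \eqref{cacc} for $R\ge R_0$ and $\ve$ small. Since $r\le2w$ in $\Omega_{2R}$, we obtain \eqref{grad}. \qed

\subsection{Proof of Proposition \ref{prop2}}\label{sec:low}

Let $v=\mu^{-\frac{n-2}2}u$ and $f=\mu^{-\frac{n-2}2}|u|^{p-2}u$, so that $Lv=av=f+(h-h_\ve)v$.

\smallskip\noindent\textbf{Step 1: concentration of $f$.} We claim that
\begin{equation}\label{dirac}
\|f\|_1\le C,\qquad\|f\|_{L^1(\Omega_R)}=o_R(1),\qquad\int_Mf\to cA .
\end{equation}
Set $t=\mu^{\frac{n-2}2}|u|$ and $q=\frac{n+1}{n-2}$. For small $\ve$ we have $q\le p-1\le\crit$, so that
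$$|f|=\kappa_\ve\mu^{-n}t^{p-1}\le\mu^{-n}\big(t^q+t^{\crit}\big).$$
The first two assertions now follow from \eqref{Lq} for the exponents $q$ and $\crit$. The third follows from the second, because \eqref{vitali} and \eqref{kappa} give
$$\int_{M\setminus\Omega_R}f=\kappa_\ve\int_{|x|\le R}|U_\ve|^{p-2}U_\ve\,dv_{g_\ve}\to c\int_{|x|\le R}|V|^{\crit-2}V\,dx .$$

\smallskip\noindent\textbf{Step 2: properties of $\Gamma_y$.} With $L\Gamma$ computed pointwise away from $x_\ve$, we claim that:
\begin{itemize}
\item[(a)] $\sup_y\|\Gamma_y\|_2+\|\Gamma\|_\star\le C\ell$ and $\|rL\Gamma\|_{\frac{2n}{n+2}}=o(\ell)$;
\item[(b)] for fixed $R$, $\|\Gamma_y-\Gamma\|_2=o(\ell)$ uniformly for $y\in M\setminus\Omega_R$;
\item[(c)] $\big\|\int_M(G_y-\Gamma_y)f(y)\,dv_g(y)\big\|_2=o(\ell)$.
\end{itemize}
Let $n=3$. Then (a) follows from \eqref{G1} and $L\Gamma=0$, and (c) is trivial. The kernel $G$ is continuous off the diagonal and is $O(1/d)$, so $y\mapsto G_y$ is continuous from $M$ to $L^2(M)$. This gives (b).

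Let $n=4$, so that $\ell\to\infty$. We have
$$|\Gamma_y|\le C(\mu+d)^{-2},\quad|\nabla\Gamma|\le C(\mu+r)^{-3},\quad|L\Gamma|\le C\mu^2(\mu+r)^{-6}+C(\mu+r)^{-2}.$$
These bounds give (a), with $\|rL\Gamma\|_{4/3}\le C$. The derivative of $\Gamma_y$ with respect to $y$ is $O((\mu+d)^{-3})$, so its $L^2$ norm is $O(1/\mu)$. Hence $\|\Gamma_y-\Gamma\|_2\le CR$ in (b). Finally, by \eqref{G1},
$$|G_y-\Gamma_y|\le\frac Cd+\frac{C\mu^2}{d^2(\mu^2+d^2)}.$$
In either variable, the first kernel on the right is bounded in $L^2$, and the second has $L^{4/3}$ norm $O(\mu)$. By Young's inequality for integral operators, the norm in (c) is at most $C\|f\|_1+C\mu\|f\|_{4/3}$. This is bounded, by \eqref{dirac} and because $\mu|f|=|u|^{p-1}\le1+|u|^3$.

\smallskip\noindent\textbf{Step 3: the $L^2$ norm.} By (c) and Minkowski's inequality,
$$\|L^{-1}f-cA\Gamma\|_2\le o(\ell)+\int_M\|\Gamma_y-\Gamma\|_2\,|f(y)|\,dv_g(y)+\Big|\int_Mf-cA\Big|\,\|\Gamma\|_2 .$$
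Split the first integral into $\Omega_R$ and its complement. Then (a), (b) and \eqref{dirac} show that the right-hand side is $o_R(1)\ell$, hence $o(\ell)$. Moreover $\|v-L^{-1}f\|_2\le C\|h-h_\ve\|_\infty\|v\|_2=o(\|v\|_2)$. It follows first that $\|v\|_2\le C\ell$, and then that $\|v-cA\Gamma\|_2=o(\ell)$.

\smallskip\noindent\textbf{Step 4: the gradient.} By H\"older's inequality, \eqref{small} and \eqref{grad},
\begin{align*}
\|rLv\|_{\frac{2n}{n+2}}&\le2R\mu\|a\|_{n/2}\|v\|_{\crit}+\|a\|_{L^{n/2}(\Omega_{2R})}\|rv\|_{L^{\crit}(\Omega_{2R})}\\
&\le CR\mu^{\frac{4-n}2}+o_R(1)\,\ell .
\end{align*}
Since $\mu^{\frac{4-n}2}=o(\ell)$ in both dimensions, the left-hand side is $o(\ell)$. Apply \eqref{cacc} with $\delta=0$ to $v-cA\Gamma$. With (a) and Step 3, this gives $\|r\nabla(v-cA\Gamma)\|_2=o(\ell)$. \qed

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec4}

Let $\theta_\ve=\mu^2$ if $n\ge5$, $\theta_\ve=\mu^2\ln\frac1\mu$ if $n=4$, and $\theta_\ve=\mu$ if $n=3$. Then
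$$\|u\|_\star^2\le C\theta_\ve .$$
For $n=3,4$ this follows from Proposition \ref{prop2}. For $n\ge5$ it follows from \eqref{Lq} with $q=2$, from \eqref{grad} with $R=R_0$, and from $\|\nabla u\|_2\le C$.

Integrate \eqref{poho} over $M$ with $v=u$, and use \eqref{eq} and \eqref{cont}:
\begin{align*}
Q(u)&=-\int_M|u|^{p-2}u\,Du+\int_M(h_\ve-h)u\,Du\\
&=\frac{(n-2)(\crit-p)}{2p}\int_M\psi|u|^p+o(\theta_\ve).
\end{align*}
By \eqref{H} we have $\int_{\Omega_R}|u|^p=o_R(1)$. Rescaling the rest of the integral and using \eqref{vitali}, \eqref{kappa} and $\psi=1+O(r^2)$, we find $\int_M\psi|u|^p\to c^2\int_{\R^n}|V|^{\crit}dx$.

We show below that $Q(u)/(c^2\theta_\ve)$ has a finite limit $Q_0$. It then follows that
\begin{equation}\label{final}
\Lambda:=\lim_{\ve\to0}\frac{\crit-p}{\theta_\ve}=\frac{4n}{(n-2)^2}\,\frac{Q_0}{\int_{\R^n}|V|^{\crit}dx},
\end{equation}
and $\Lambda\ge0$ because $p\le\crit$. Since $\theta_\ve\ln\mu\to0$, we also get $\mu^{\crit-p}\to1$, and then $c=1$ by \eqref{kappa}. So it only remains to compute $Q_0$.

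\subsection{The case $n\ge5$}

By \eqref{grad} and \eqref{Lq} with $q=2$, the region $\Omega_{2R}$ contributes to $Q(u)$ at most $C\|u\|^2_{L^2(\Omega_R)}=o_R(1)\mu^2$. In its complement we rescale. By Lemma \ref{lem:X} and the $H^1_{loc}$ convergence in \eqref{H},
$$\frac1{\mu^2}\int_{M\setminus\Omega_{2R}}\big(T(\nabla u,\nabla u)+ku^2\big)\to c^2\int_{|x|\le2R}\Big(\frac13E+(h-c_nS_g)(x_0)V^2\Big)dx .$$
Letting $R\to\infty$ and using \eqref{WB2}, we obtain
$$Q_0=\frac{(n-2)^2}{4n}\Big(\int_{\R^n}|V|^{\crit}dx\Big)\Weyl\otimes B+(h-c_nS_g)(x_0)\int_{\R^n}V^2dx .$$
Together with \eqref{final} this is \eqref{cond5}, and Theorem \ref{th1} is proved. \qed

\subsection{The case $n=4$}

For $n=3,4$ we have $\theta_\ve=\mu^{n-2}\ell^2$, so Proposition \ref{prop2} and \eqref{cont} give
\begin{equation}\label{reduce}
\frac{Q(u)}{c^2\theta_\ve}=A^2\,\frac{Q(\Gamma)}{\ell^2}+o(1).
\end{equation}
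When $n=4$ the function $\Gamma$ is radial, so $\nabla\Gamma$ is parallel to $x$. As $W_{i\alpha j\beta}x^ix^\alpha=0$, Lemma \ref{lem:X} shows that
$$T(\nabla\Gamma,\nabla\Gamma)+k\Gamma^2=\Big(h-\frac16S_g\Big)(x_\ve)\,\Gamma^2+O(r^{-3}).$$
The error has bounded integral, and $\|\Gamma\|_2^2=\frac1{4\omega_3}\ln\frac1\mu+O(1)$. Hence $Q_0=\frac{A^2}{4\omega_3}\big(h-\frac16S_g\big)(x_0)$, and \eqref{final} becomes \eqref{cond4}.

\subsection{The case $n=3$}

Now $\Gamma=G_{x_\ve}$, and $L\Gamma=0$ away from $x_\ve$. Fix $\ve$ and integrate \eqref{poho} over $\{r>\delta\}$:
$$Q(\Gamma)=\lim_{\delta\to0}\int_{\{r=\delta\}}\langle J(\Gamma),\partial_r\rangle\,d\sigma_g .$$
We have $X=r\partial_r+O(r^3)$, $\psi=1+O(r^2)$ and $\nabla\psi=O(r)$. By \eqref{G2}, therefore,
$$\langle J(\Gamma),\partial_r\rangle=\frac12\,\partial_r\Gamma\,\big(r\partial_r\Gamma+\Gamma\big)+O\Big(\frac1r\Big)=-\frac{m_h(x_\ve)+o(1)}{8\pi r^2}\quad\text{as }r\to0 .$$
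Thus $Q(\Gamma)=-\frac12m_h(x_\ve)$. By \eqref{reduce} and the continuity of the mass, $Q_0=-\frac12A^2m_h(x_0)$, and \eqref{final} becomes \eqref{cond3}. Theorem \ref{th2} is proved. \qed

\begin{remark}
The proof needs slightly less than \eqref{hyp}. Given $h\in C^1(M)$, it uses only that $h_\ve\to h$ uniformly. In Theorem \ref{th1}, coercivity enters only through the injectivity of $L$ in Step 1 of the proof of Proposition \ref{prop1}. That theorem therefore holds whenever $\Delta_g+h$ has trivial kernel.
\end{remark}

\end{document}
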